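\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\VR}[1]{\textsc{Vertex-Removal to $#1$}}
\newcommand{\ER}[1]{\textsc{Edge-Removal to $#1$}}
\newcommand{\EC}[1]{\textsc{Edge-Completion to $#1$}}
\newcommand{\EE}[1]{\textsc{Edge-Editing to $#1$}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\newcommand{\tu}[1]{\mathbf{#1}}

\title{A Short Proof of the Dichotomies for Graph Modification to First-Order Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fomin, Golovach, and Thilikos determined which prefix classes of first-order logic guarantee a fixed-parameter algorithm, and which guarantee a polynomial kernel, for the problem of making a graph satisfy a sentence by $k$ vertex removals or $k$ edge modifications. We give a short proof of all four of their dichotomies. All lower bounds come from one construction and from sentences about the neighborhood of a single vertex. The same graphs serve for vertex and for edge problems, so no translation between the two is needed. No earlier result on graph modification is used.
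\end{abstract}

\section{Introduction}

In a graph modification problem we are given a graph and a budget, and we ask whether that many local changes can give the graph a prescribed property. For vertex removal to hereditary properties, the classical complexity was settled by Lewis and Yannakakis~\cite{LY}. Cai~\cite{Cai} showed that both vertex and edge problems are fixed-parameter tractable when the property has finitely many forbidden induced subgraphs, that is, when it is defined by a universal first-order sentence.

Fomin, Golovach, and Thilikos~\cite{FGT} found how many quantifier alternations can be allowed before fixed-parameter tractability, or the existence of polynomial kernels, is lost. Their tractability results were later refined to individual quantifier patterns, by Bannach, Chudigiewitsch, and Tantau~\cite{BCT} for vertices and by Chudigiewitsch, Gr\"undel, Komusiewicz, Morawietz, and Tantau~\cite{CGKMT} for edges.

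\medskip\noindent\textbf{Our results.}
We give a simpler proof of the whole classification of~\cite{FGT}. It concerns four problems for each fixed first-order sentence $\phi$. We call the last three the \emph{edge problems}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Vertex-Removal / Edge-Removal / Edge-Completion / Edge-Editing to $\phi$}\\
\textbf{Input:} A graph $G$ and an integer $k\ge 0$.\hfill\textbf{Parameter:} $k$\\
\textbf{Question:} Can $G$ be turned into a model of $\phi$ by at most $k$ vertex removals / edge removals / edge additions / edge removals and additions?
\end{minipage}}
\medskip

A prenex sentence is in $\Sigma_s$ if its prefix consists of $s$ alternating, possibly empty, blocks of quantifiers, of which the first is existential. If the first is universal, the sentence is in $\Pi_s$. There are two theorems for vertex removal.

\begin{theorem}[\cite{FGT}]\label{t1}~
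\begin{itemize}
\item[(i)] \VR{\phi} is $\mathsf{FPT}$ for all sentences $\phi\in\Sigma_3$.
\item[(ii)] It is $\mathsf{W}[2]$-hard for some sentence $\phi\in\Pi_3$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{FGT}]\label{t2}~
\begin{itemize}
\item[(i)] \VR{\phi} has a polynomial kernel for all sentences $\phi\in\Sigma_1\cup\Pi_1$.
\item[(ii)] Unless $\collapse$, each of $\Sigma_2$ and $\Pi_2$ contains a sentence for which it has none.
\end{itemize}
\end{theorem}

For edges, both borders lie one level lower.

\begin{theorem}[\cite{FGT}]\label{t3} Each of the three edge problems is
\begin{itemize}
\item[(i)] $\mathsf{FPT}$ for all sentences $\phi\in\Sigma_2$, and
\item[(ii)] $\mathsf{W}[2]$-hard for some sentence $\phi\in\Pi_2$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{FGT}]\label{t4} Each of the three edge problems has
\begin{itemize}
\item[(i)] a polynomial kernel for all sentences $\phi\in\Sigma_1$, and
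\item[(ii)] no polynomial kernel for some sentence $\phi\in\Pi_1$, unless $\collapse$.
\end{itemize}
\end{theorem}

The proof in~\cite{FGT} obtains Theorem~\ref{t3}(ii) by a gadget reduction and takes Theorem~\ref{t4}(ii) from the work of Cai and Cai~\cite{CC}. Both are then carried over to vertex removal by a general translation, which subdivides the graph and rewrites the sentence in three stages. Theorem~\ref{t2}(i) is derived from the kernel of Abu-Khzam~\cite{AK} and the Lewis--Yannakakis theorem. The later papers prove Theorem~\ref{t1}(ii)~\cite{BCT} and Theorem~\ref{t3}(ii)~\cite{CGKMT} by separate reductions. They need only three variables, fewer than we use, but their classifications do not address kernels.

Our proof dispenses with the translation and with~\cite{CC,AK,LY}. The point is that a small clique can be damaged at the same unit cost by removing an edge or by removing a vertex, and that a vertex adjacent to the whole clique can detect either kind of damage. Detecting a missing vertex just takes one more block of quantifiers. Hence one reduction, with triangles as the cliques, gives both $\mathsf{W}[2]$-hardness results (Lemma~\ref{l:w2}). One composition, with edges as the cliques, gives the kernel lower bounds for both $\Pi_1$ and $\Pi_2$ (Lemma~\ref{l:tree}). We rely only on the hardness of \textsc{Hitting Set} and \textsc{Vertex Cover} and on the cross-composition theorem.

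Several ingredients are borrowed. The arguments for Lemmas~\ref{l:branch}, \ref{l:sigma1}, and~\ref{l:sigma2} and Observation~\ref{o:comp} are essentially those of~\cite{FGT}, where they are already simple. Protecting a constraint by many twins is a standard device, also used there. As we recall it, the hard sentence of~\cite{BCT} is, like ours, a condition on the triangles at each vertex. Lemma~\ref{l:kernel} applies the dimension argument behind representative families~\cite{Lov,Marx}, in polynomial form as in~\cite{JP}; a combinatorial alternative is in~\cite{FK}. In Lemma~\ref{l:tree}, the selection tree and the encoding of a constraint by a vertex adjacent to three disjoint edges come from Kratsch and Wahlstr\"om~\cite{KW}. We bypass their intermediate satisfiability problem, choose a sentence for which added edges need no separate analysis, and show that the same graph handles vertex removal.

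Section~\ref{s:pre} fixes notation. Parts (i) of the theorems are proved in Section~\ref{s:up} and parts (ii) in Section~\ref{s:low}. Section~\ref{s:con} closes with a small extension.

\section{Preliminaries}\label{s:pre}

\paragraph{Graphs.}
Graphs are finite, simple, and undirected, and $n=|V(G)|$. The graph without vertices is allowed. A \emph{non-edge} is a pair of distinct nonadjacent vertices. By the \emph{neighborhood} of a vertex we mean the subgraph induced by its neighbors.

We treat the four problems together. An \emph{operation} is a set of one or two vertices: a singleton stands for removing that vertex, and a pair for flipping its adjacency. The four problems allow, respectively, all singletons, the edges of $G$, the non-edges of $G$, and all pairs. Only allowed operations are considered. We write $G*F$ for the result of applying a set $F$ of operations, and call $F$ a \emph{solution} if $|F|\le k$ and $G*F\models\phi$. An operation is \emph{inside} a set or tuple of vertices if all its vertices occur there. If no operation of $F$ is inside $Y$, then $Y$ survives in $G*F$ and induces the same graph as in $G$.

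\paragraph{Formulas.}
Formulas are built from adjacency $\sim$ and equality. Bold letters denote tuples, possibly with repeated entries, and $\chi$ always denotes a quantifier-free formula. The truth of $\chi(\tu v)$ depends only on the equalities and adjacencies among the entries of $\tu v$.

\paragraph{Parameterized Complexity.}
We follow~\cite{Book}. A \emph{polynomial kernel} is a polynomial-time algorithm that maps each instance to an equivalent instance of the same problem whose size and parameter are polynomial in $k$. \textsc{Hitting Set} asks whether some set of at most $k$ elements meets every member of a given family; it is $\mathsf{W}[2]$-hard with parameter $k$~\cite{Book}. Its special case \textsc{Vertex Cover}, where the family is the edge set of a graph, is $\mathsf{NP}$-hard~\cite{Karp}.

Let $\overline G$ be the complement of $G$, and let $\overline\phi$ arise from $\phi$ by substituting $x\ne y\wedge x\not\sim y$ for each atom $x\sim y$. The prefix is unchanged, and $G\models\phi$ exactly when $\overline G\models\overline\phi$. This gives the following.

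\begin{observation}\label{o:comp}
The map $(G,k)\mapsto(\overline G,k)$ reduces \ER{\phi} to \EC{\overline\phi}, and conversely.
\end{observation}

Thus lower bounds for edge removal also hold for completion.

\section{Upper bounds}\label{s:up}

We begin with Theorems~\ref{t1}(i) and~\ref{t3}(i).

\begin{lemma}\label{l:branch}
\VR{\phi} for $\phi\in\Sigma_3$, and the edge problems for $\phi\in\Sigma_2$, are solvable in time $|\phi|^{2k}\cdot n^{\Oh(|\phi|)}$.
\end{lemma}

\begin{proof}
Write $\phi=\exists\tu x\,\forall\tu y\,\exists\tu z\,\chi$, where $\tu z$ is empty for the edge problems. Try every value $\tu u$ of $\tu x$. Call $F$ \emph{good} if it removes no vertex of $\tu u$ and $G*F\models\forall\tu y\,\exists\tu z\,\chi(\tu u,\tu y,\tu z)$. We search for a good set of size at most $k$, starting from $F=\emptyset$ and never removing a vertex of $\tu u$.

If $F$ is not good, find a tuple $\tu v$ for which $\exists\tu z\,\chi(\tu u,\tu v,\tu z)$ fails in $G*F$. We claim that for every good $F'\supseteq F$, some operation of $F'\setminus F$ is inside $\tu{uv}$. Otherwise $\tu v$ survives in $G*F'$, so $\chi(\tu u,\tu v,\tu w)$ holds there for some $\tu w$. The tuple $\tu{uvw}$ induces the same graph in $G*F'$ as in $G*F$: for vertex removal because the former is an induced subgraph of the latter, and for the edge problems because $\tu w$ is empty. This contradicts the choice of $\tu v$.

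So we branch on the at most $|\phi|^2$ unused operations inside $\tu{uv}$, to depth at most $k$. Each step takes time $n^{\Oh(|\phi|)}$ by exhaustive search.
\end{proof}

Problems solvable in polynomial time have kernels of constant size. The next lemma therefore gives Theorem~\ref{t4}(i) and the $\Sigma_1$ case of Theorem~\ref{t2}(i).

\begin{lemma}\label{l:sigma1}
For $\phi\in\Sigma_1$, all four problems are solvable in polynomial time.
\end{lemma}

\begin{proof}
Let $\phi=\exists\tu x\,\chi$. If $F$ is a solution and $G*F\models\chi(\tu u)$, then the operations of $F$ inside $\tu u$ already form a solution. Try every $\tu u$ and each of the constantly many sets of operations inside it.
\end{proof}

For the $\Pi_1$ case of Theorem~\ref{t2}(i), the kernel is an induced subgraph of the input.

\begin{lemma}\label{l:kernel}
For $\phi=\forall x_1\cdots\forall x_r\,\chi$, \VR{\phi} has a kernel with at most $r\binom{k+r}{r}$ vertices and the same parameter.
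\end{lemma}

\begin{proof}
We may assume that $k<n$ and $V(G)=\{1,\dots,n\}$. Call an $r$-tuple $\tu v$ \emph{bad} if $\chi(\tu v)$ fails. Then $G-S\models\phi$ if and only if $S$ meets every bad tuple. To each bad $\tu v$ assign the polynomial
\[
P_{\tu v}(c_0,\dots,c_k)=\prod_{i=1}^r\bigl(c_0+c_1v_i+\dots+c_kv_i^k\bigr).
\]
For $|S|\le k$, let $c_S\in\mathbb Z^{k+1}$ be the coefficient vector of $\prod_{s\in S}(z-s)$. Then $P_{\tu v}(c_S)=\prod_i\prod_{s\in S}(v_i-s)$, which is zero exactly when $S$ meets $\tu v$.

The $P_{\tu v}$ are homogeneous of degree $r$ in $k+1$ variables, so their span over $\mathbb Q$ has dimension at most $\binom{k+r}{r}$. Their coefficients have polynomially many bits, and Gaussian elimination selects a basis among them in polynomial time. Let $W$ consist of the vertices of the selected tuples, and return $(G[W],k)$.

If $G-S\models\phi$, then $G[W]-S\models\phi$ because $\phi$ is universal. Conversely, let $|S|\le k$ and $G[W]-S\models\phi$. Then $S$ meets the selected tuples, so the basis polynomials vanish at $c_S$. Hence all $P_{\tu v}$ vanish at $c_S$, and $G-S\models\phi$.
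\end{proof}

\section{Lower bounds}\label{s:low}

Subsection~\ref{s:tool} presents the hard sentences and the common construction. We apply them to $\mathsf W[2]$-hardness in Subsection~\ref{s:w2} and to kernels in Subsection~\ref{s:ker}.

\subsection{Probing neighborhoods}\label{s:tool}

We use five sentences.
\begin{center}
\begin{tabular}{c p{0.76\textwidth} c}
\hline
$\phi_1$ & No neighborhood is a disjoint union of complete graphs. & $\Pi_2$\\
$\phi_2$ & No neighborhood is a disjoint union of triangles. & $\Pi_3$\\
$\phi_3$ & No neighborhood has two edges and a non-edge that are pairwise disjoint. & $\Pi_1$\\
$\phi_4$ & No neighborhood has matching number exactly two. & $\Pi_2$\\
$\phi_5$ & Some neighborhood is complete. & $\Sigma_2$\\
\hline
\end{tabular}
\end{center}
To verify the last column, note that restricting quantifiers to the neighbors of a vertex $x$ does not change a prefix. So for a $\Sigma_s$ property $P$, ``some neighborhood has $P$'' is in $\Sigma_s$ and ``no neighborhood has $P$'' is in $\Pi_s$. The properties in $\phi_1$ (no induced three-vertex path) and in $\phi_5$ are in $\Pi_1\subseteq\Sigma_2$. The one in $\phi_2$ (no induced three-vertex path, no $K_4$, and every vertex in a triangle) is in $\Pi_2\subseteq\Sigma_3$. The one in $\phi_3$ is in $\Sigma_1$. The one in $\phi_4$ (two disjoint edges, but not three) is in $\Sigma_2$.

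Each instance below starts from a disjoint union of graphs, called \emph{cells}, and a budget $\ell\ge1$. To \emph{probe} a union $Y$ of cells is to add $2\ell+1$ new vertices, the \emph{probes} of $Y$, each adjacent to the vertices of $Y$ and to nothing else. Since $\ell$ operations involve at most $2\ell$ vertices, some probe of $Y$ is involved in none of them. Hence:

\begin{observation}\label{o:probe}
If $Y$ is probed and $|F|\le\ell$, then the subgraph of $G*F$ induced by the surviving vertices of $Y$ is a neighborhood in $G*F$.
\end{observation}

\subsection{W[2]-hardness}\label{s:w2}

The following lemma, with Observation~\ref{o:comp}, proves Theorems~\ref{t1}(ii) and~\ref{t3}(ii).

\begin{lemma}\label{l:w2}
\ER{\phi_1}, \EE{\phi_1}, and \VR{\phi_2} are $\mathsf W[2]$-hard.
\end{lemma}

\begin{proof}
Let $(\mathcal A,k)$ be an instance of \textsc{Hitting Set} with $k\ge1$. The budget is $k$. For each element $u\in\bigcup\mathcal A$, take a triangle $C_u$ as a cell. For each $A\in\mathcal A$, probe $Y_A=\bigcup_{u\in A}C_u$.

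Given a hitting set $X$ of size at most $k$, remove from every $C_u$ with $u\in X$ one edge (for $\phi_1$) or one vertex (for $\phi_2$). The neighborhood of every probe now has a component that is a three-vertex path or a single edge, respectively. A surviving vertex of a cell still has a neighbor in that cell, and this neighbor and two probes adjacent to the cell form an induced three-vertex path in its neighborhood. So $\phi_1$, respectively $\phi_2$, holds.

Conversely, let $F$ be a solution to any of the three problems. Initially $Y_A$ is a disjoint union of triangles, which both sentences forbid as a neighborhood. By Observation~\ref{o:probe}, every $Y_A$ thus has an operation of $F$ inside it. Pick one vertex from each operation. The at most $k$ elements whose cells contain a picked vertex form a hitting set.
\end{proof}

\subsection{Kernelization lower bounds}\label{s:ker}

We use the cross-composition theorem of Bodlaender, Jansen, and Kratsch. We state it for the source problem \textsc{Vertex Cover}, with instances regarded as equivalent when they have the same $k$.

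\begin{theorem}[\cite{BJK}]\label{t:cross}
Let $Q$ be a parameterized problem. Suppose that a polynomial-time algorithm, given graphs $G_1,\dots,G_t$ and an integer $1\le k\le\min_i|V(G_i)|$, outputs an instance of $Q$ with parameter $\Oh(k+\log t)$ that is a yes-instance exactly when some $G_i$ has a vertex cover of size at most $k$. Then $Q$ has no polynomial kernel unless $\collapse$.
\end{theorem}

The next lemma, with Observation~\ref{o:comp}, proves Theorem~\ref{t4}(ii) and the $\Pi_2$ case of Theorem~\ref{t2}(ii).

\begin{lemma}\label{l:tree}
None of \ER{\phi_3}, \EE{\phi_3}, and \VR{\phi_4} has a polynomial kernel unless $\collapse$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{t:cross}. By repeating an input graph, assume that $t=2^h$. Take a complete binary tree with leaves $w_1,\dots,w_t$, and attach the vertices of $G_i$ to $w_i$ as its children. A \emph{fork} $(p;a,b)$ consists of a node $p$ and two of its children $a,b$, where either $p$ is an inner node of the binary tree, or $p=w_i$ and $ab\in E(G_i)$.

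The budget is $\ell=h+k$. Every node $p$ of the enlarged tree gets a cell $C_p$. The cell of the root consists of $\ell+2$ isolated vertices, and every other cell is a single edge. For each fork $(p;a,b)$, probe $C_p\cup C_a\cup C_b$.

Suppose that $G_i$ has a vertex cover of size at most $k$. Let $X$ consist of this cover and the path from the root to $w_i$. From the cell of each of the at most $\ell$ non-root nodes of $X$, remove the edge (for $\phi_3$) or one vertex (for $\phi_4$). Consider a fork $(p;a,b)$. If $p\notin X$, then $a,b\notin X$, and the neighborhood of its probes is $3K_2$. If $p\in X$, then $a$ or $b$ is in $X$, and that neighborhood has at most one edge. The neighborhood of a cell vertex consists of pairwise nonadjacent probes and at most one other vertex. So every neighborhood is $3K_2$ or has no two disjoint edges, and both $\phi_3$ and $\phi_4$ hold.

Conversely, let $F$ be a solution to any of the three problems. Let $X$ consist of the root and of all nodes whose cell has an operation of $F$ inside it. Then $|X|\le\ell+1$. For $p\in X$, what remains of $C_p$ has no edge in the vertex problem, and has a non-edge in the edge problems (the root cell starts with more than $\ell$ non-edges). If a fork $(p;a,b)$ had $p\in X$ and $a,b\notin X$, then $C_a$ and $C_b$ would still be edges, and Observation~\ref{o:probe} would give a neighborhood forbidden by $\phi_4$, respectively $\phi_3$. Therefore
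\[
p\in X\ \Longrightarrow\ a\in X\text{ or }b\in X\qquad\text{for every fork }(p;a,b).
\]
Applying this from the root downwards, we find in $X$ a path of $h+1$ nodes ending at some $w_i$. Applying it at $w_i$ shows that $X\cap V(G_i)$ is a vertex cover of $G_i$. Its size is at most $(\ell+1)-(h+1)=k$.
\end{proof}

Only the $\Sigma_2$ case of Theorem~\ref{t2}(ii) is left. Here the leading existential quantifier selects the instance, so no tree is needed.

\begin{lemma}\label{l:sigma2}
\VR{\phi_5} has no polynomial kernel unless $\collapse$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{t:cross} with budget $k$. Take $\overline{G_1},\dots,\overline{G_t}$ as the cells, and probe each of them. After at most $k$ removals, every surviving cell vertex has at least $k+1\ge2$ probes as neighbors, so its neighborhood is not complete. Thus $\phi_5$ holds exactly when the remainder of some $\overline{G_i}$ is complete, that is, when the removed vertices include a vertex cover of some $G_i$.
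\end{proof}

\section{Conclusion}\label{s:con}

Lemmas~\ref{l:branch}--\ref{l:sigma2} prove Theorems~\ref{t1}--\ref{t4} in full. As in~\cite{FGT}, the hard sentences for completion are the complemented versions of those for edge removal.

With a little padding, one sentence serves all three edge problems. The sentences $\phi_1\wedge\overline{\phi_1}\in\Pi_2$ and $\phi_3\vee\overline{\phi_3}\in\Pi_1$ are invariant under complementation, so by Observation~\ref{o:comp} it suffices to show that they can replace $\phi_1$ and $\phi_3$. In Lemma~\ref{l:w2}, add three copies of $K_{2,2,2}$ as unprobed cells. Their neighborhoods are four-cycles, which $\phi_1$ permits. Every vertex now has an induced $K_2+K_1$ among its non-neighbors in these cells, so the solution built there also satisfies $\overline{\phi_1}$. In Lemma~\ref{l:tree}, add $2\ell+4$ single edges as unprobed cells. They do not violate $\phi_3$. Any $\ell$ operations leave four of them untouched, and these violate $\overline{\phi_3}$, so every solution must still achieve $\phi_3$.

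We have not tried to minimize the number of variables. It would be interesting to locate the kernelization borders for individual quantifier patterns, as~\cite{BCT,CGKMT} do for fixed-parameter tractability.

\begin{thebibliography}{99}

\bibitem{AK}
{\sc F.~N. Abu-Khzam}, {\em A kernelization algorithm for $d$-hitting set}, J. Comput. Syst. Sci., 76 (2010), pp.~524--531.

\bibitem{BCT}
{\sc M.~Bannach, F.~Chudigiewitsch, and T.~Tantau}, {\em On the descriptive complexity of vertex deletion problems}, in MFCS 2024, LIPIcs vol.~306, article 17. arXiv:2406.18299.

\bibitem{BJK}
{\sc H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch}, {\em Kernelization lower bounds by cross-composition}, SIAM J. Discrete Math., 28 (2014), pp.~277--305.

\bibitem{Cai}
{\sc L.~Cai}, {\em Fixed-parameter tractability of graph modification problems for hereditary properties}, Inform. Process. Lett., 58 (1996), pp.~171--176.

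\bibitem{CC}
{\sc L.~Cai and Y.~Cai}, {\em Incompressibility of $H$-free edge modification problems}, Algorithmica, 71 (2015), pp.~731--757.

\bibitem{CGKMT}
{\sc F.~Chudigiewitsch, M.~Gr\"undel, C.~Komusiewicz, N.~Morawietz, and T.~Tantau}, {\em The descriptive complexity of relation modification problems}, in MFCS 2026, LIPIcs vol.~386, article 93. arXiv:2603.22043.

\bibitem{Book}
{\sc M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh}, {\em Parameterized Algorithms}, Springer, 2015.

\bibitem{FK}
{\sc S.~Fafianie and S.~Kratsch}, {\em A shortcut to (sun)flowers: Kernels in logarithmic space or linear time}, in MFCS 2015. arXiv:1504.08235.

\bibitem{FGT}
{\sc F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos}, {\em On the parameterized complexity of graph modification to first-order logic properties}, Theory Comput. Syst., 64 (2020), pp.~251--271. arXiv:1805.04375.

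\bibitem{JP}
{\sc B.~M.~P. Jansen and A.~Pieterse}, {\em Optimal sparsification for some binary CSPs using low-degree polynomials}, ACM Trans. Comput. Theory, 11 (2019), article 28.

\bibitem{Karp}
{\sc R.~M. Karp}, {\em Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, pp.~85--103.

\bibitem{KW}
{\sc S.~Kratsch and M.~Wahlstr\"om}, {\em Two edge modification problems without polynomial kernels}, Discrete Optim., 10 (2013), pp.~193--199.

\bibitem{LY}
{\sc J.~M. Lewis and M.~Yannakakis}, {\em The node-deletion problem for hereditary properties is NP-complete}, J. Comput. Syst. Sci., 20 (1980), pp.~219--230.

\bibitem{Lov}
{\sc L.~Lov\'asz}, {\em Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977, pp.~45--86.

\bibitem{Marx}
{\sc D.~Marx}, {\em A parameterized view on matroid optimization problems}, Theoret. Comput. Sci., 410 (2009), pp.~4471--4479.

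\end{thebibliography}

\end{document}
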